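# The Ringel self-dual Schur algebras and $q$-Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all $n$, $r$, $q$ and every characteristic, when $S_q(n,r)$ is Ringel self-dual. For $n\ge3$ there is exactly one family beyond the known examples, and it occurs only in characteristic three. We also determine the Ringel self-dual blocks of $S_q(2,r)$.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p\ge0$, and let $q\in K^\times$. Let $\ell$ be minimal with $1+q+\dots+q^{\ell-1}=0$. We assume that $\ell$ exists, since otherwise $S_q(n,r)$ is semisimple. The classical Schur algebra $S(n,r)$ has $q=1$ and $\ell=p$.

An algebra is *Ringel self-dual* if it is Morita equivalent to its Ringel dual. Here such an equivalence automatically respects the quasi-hereditary structures, since an algebra with a simple-preserving duality has at most one such structure [C, Theorem 2.1.1].

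The best previous results are these.

* Donkin proved that $S_q(n,r)$ is Ringel self-dual for $r\le n$ [D, §4.1].
* For $r<2\ell$, the blocks are simple or are Morita equivalent to extended zigzag algebras. These are well known to be Ringel self-dual (see [KW]).
* Erdmann and Henke proved that $S(2,r)$ is Ringel self-dual exactly when $r<p^2$ or $r\in\{ap^k-3,ap^k-2,ap^k-1\}$ with $2\le a\le p$ and $k\ge1$ [EH, Theorem 27]. Their results also give self-duality of classical blocks with $ap^k$ simple modules.
* Erdmann and Law [EL] proved that blocks of $S_q(2,r)$ with $2p^k$ simple modules are Ringel self-dual. They also showed that a self-dual block must have $ap^k$ simple modules.

I know of no previous classification in the range $3\le n<r$, $r\ge2\ell$.

**Theorem A.** Let $n\ge3$. Then $S_q(n,r)$ is Ringel self-dual if and only if

1. $r\le n$, or
2. $r<2\ell$, or
3. $n=3$, $p=3$ and $2\ell\le r\le3\ell-3$.

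In particular, the only Ringel self-dual classical Schur algebra with $3\le n<r$ and $r\ge2p$ is $S(3,6)$ in characteristic three.

For $p>0$, call an integer *admissible* if it equals $ap^k$ with $1\le a\le p$ and $k\ge0$.

**Theorem B.** If $p=0$, every block of $S_q(2,r)$ is Ringel self-dual. If $p>0$, a block is Ringel self-dual if and only if its number of simple modules is admissible. The whole algebra is then Ringel self-dual if and only if

1. $r<\ell p$, or
2. $r\in\{\ell M-3,\ell M-2,\ell M-1\}$ with $M$ admissible, or
3. $\ell=2$, $r$ is odd and $r<2p^2$.

The new results are the necessity in Theorem A, the family A(3), and the quantum case of Theorem B beyond [EL].

For necessity, we show that a self-duality preserves the signs of Jantzen coefficients along certain chains of partitions. This forces those chains into rigid shapes on the abacus. Weight two needs a finer invariant, obtained from Schur elements.

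Jantzen coefficients were used to study blocks of truncated Schur algebras in [MS]. Determining an order from its symmetrising form goes back to Plesken [P].

## 2. Preliminaries

Let $\Lambda$ be the set of partitions of $r$ with at most $n$ parts. Define matrices $\mathsf D,\mathsf T$ by
$$d_{\lambda\mu}=[\Delta(\lambda):L(\mu)],\qquad t_{\lambda\mu}=(T(\lambda):\Delta(\mu)).$$
We use three facts from [D, §4.2]. These numbers are independent of $n$. They satisfy $t_{\lambda\mu}=d_{\mu^t\lambda^t}$, where ${}^t$ denotes conjugation. Common final rows of $\lambda$ and $\mu$ may be deleted ("row removal").

A Ringel self-duality gives a permutation $\sigma$ of $\Lambda$ and an exact equivalence $\Phi:\mathcal F(\nabla)\to\mathcal F(\Delta)$. It sends $\nabla(\lambda),T(\lambda),I(\lambda)$ to $\Delta(\sigma\lambda),P(\sigma\lambda),T(\sigma\lambda)$. By reciprocity,
$$d_{\lambda\mu}=t_{\sigma\mu,\sigma\lambda},\qquad t_{\lambda\mu}=d_{\sigma\mu,\sigma\lambda}.\tag{1}$$

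### The sum formula

If $q=1$, let $\mathcal O$ be the Witt ring of $K$, with $\pi=p$ and $\hat q=1$. Otherwise let $\mathcal O=K[[\pi]]$ and $\hat q=q+\pi$. Let $\nu(\pm k)$ be the valuation of $(k)_{\hat q}=1+\dots+\hat q^{k-1}$. Then:

* $\nu(k)>0$ exactly when $\ell\mid k$;
* $\nu(k)>1$ exactly when $p>0$ and $\ell p\mid k$;
* $\nu(k+k')\ge\min(\nu(k),\nu(k'))$.

Identify $\lambda$ with its set of *beads* $\{\lambda_i+n-i\}$. The other non-negative integers are *gaps*. Suppose that $\mu$ arises from $\lambda$ by replacing beads $a,a'$ with $b,b'$, where $a<b<b'<a'$ and $a+a'=b+b'$. Put
$$J_{\lambda\mu}=(-1)^k\bigl(\nu(b'-a)-\nu(b-a)\bigr),$$
where $k$ counts the beads in $(a,b)\cup(b',a')$. All other entries of $\mathsf J$ are zero. Note that $J_{\lambda\mu}=J_{\mu^t\lambda^t}$.

The Jantzen–Schaper formula ([JM], [M, 5.32]) states that
$$\sum_{i>0}[\Delta(\lambda)^i]=\sum_\mu J_{\lambda\mu}[\Delta(\mu)].$$
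Together with conjugation, it gives the following for $\lambda\ne\mu$:
$$\begin{aligned}(\mathsf{JD})_{\lambda\mu}&\ge d_{\lambda\mu},&\quad(\mathsf{JD})_{\lambda\mu}=0&\iff d_{\lambda\mu}=0,\\ (\mathsf{TJ})_{\lambda\mu}&\ge t_{\lambda\mu},&(\mathsf{TJ})_{\lambda\mu}=0&\iff t_{\lambda\mu}=0.\end{aligned}\tag{2}$$

The supports of $\mathsf J,\mathsf D,\mathsf T$ therefore generate the same partial order. One inclusion follows by induction from (2). The other follows from $\mathsf J=(\mathsf{JD})\mathsf D^{-1}=\mathsf T^{-1}(\mathsf{TJ})$.

**We write $\le$ for this order.** Its connected components are the blocks, and $\sigma$ reverses it. An *ideal* is a lower set and a *filter* is an upper set. If $\lambda$ covers $\mu$, then $J_{\lambda\mu}>0$ and $d_{\lambda\mu}=t_{\lambda\mu}=\dim\operatorname{Ext}^1(\Delta(\mu),\Delta(\lambda))>0$.

By convexity, the following functions are weakly increasing for $\le$:
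$$\phi_x(\lambda)=\sum_{b\in\lambda}\max(b-x,0),\qquad \psi_x(\lambda)=\sum_{b\in\lambda}\max(x-b,0).$$

### The abacus

*Runners* are residue classes modulo $\ell$. An *addable hook at $x$* is a bead $x$ with a gap at $x+\ell$. A *removable hook at $x$* is a gap $x$ with a bead at $x+\ell$. We write $X\pm\eta$ for adding or removing a hook $\eta$, and use the same notation for longer hooks. The formula for $\mathsf J$ gives the following rule.

**(E)** Move a bead from $x$ to $x+k\ell$ and, on another runner, a bead from $y+k\ell$ to $y$. The result is smaller if $x<y$ and larger if $x>y$.

Partitions in a block have the same $\ell$-core and weight. If at least two runners are non-empty, (E) connects all partitions with that core. We describe them by their $\ell$-quotients. For example, $[a]_A[1,1]_C$ has a row of length $a$ on runner $A$ and a column of length two on runner $C$.

If the runners have $n_i$ beads, the number of partitions of weight $w$ with that core is
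$$[x^w]\prod_i\prod_{j=1}^{n_i}(1-x^j)^{-1}.\tag{3}$$
This number weakly increases when the beads are distributed more evenly. Indeed, $1/((1-x)(1-x^i))$ dominates $1/((1-x)(1-x^j))$ coefficientwise for $i<j$.

Write $r=w\ell+r_0$ with $0\le r_0<\ell$. Blocks of the maximal weight $w$ have cores of size less than $\ell$; call these cores *small*. All hook lengths of a small core are less than $\ell$. Thus the last beads of its non-empty runners differ by less than $2\ell$. Also, if it has a bead $\ge2\ell$, no runner is empty.

## 3. Strings and sunflowers

A *string* is a convex subset $\lambda_0<\dots<\lambda_{N-1}$ of $\Lambda$ such that
$$d_{ij},t_{ij}\le1,\qquad d_{i+2,i}\,t_{i+2,i}=0,\qquad (-1)^{i-j-1}J_{ij}>0\quad(0<i-j\le3).$$
It is *plain* if $d_{ij}=t_{ij}=0$ for $i-j\ge2$. By (2), a convex chain is a plain string exactly when all $d_{i+1,i}=1$ and $J_{ij}=(-1)^{i-j-1}\gamma$ for a constant $\gamma>0$. The first condition is automatic when $\gamma=1$.

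**Rank one strings.** Consider a convex chain in which only the two largest beads vary. Suppose they lie on different runners, and their distance in $\lambda_i$ lies in $(i\ell,(i+1)\ell)$. Then
$$J_{ij}=\begin{cases}\nu(\ell(i+j+1)/2)&i-j\text{ odd},\\-\nu(\ell(i-j)/2)&i-j\text{ even}.\end{cases}$$
By row removal, the multiplicities are those for $n=2$, so they are at most one. By (2), $d_{i+2,i}\ne0$ exactly when $p\mid i+2$, and $t_{i+2,i}\ne0$ exactly when $p\mid i+1$. The chain is therefore a string. It is plain if $p=0$ or $N\le p$; otherwise $d_{p,p-2}\ne0$.

A *sunflower* is a family of at least three partitions $Z\mathbin\triangle P_i$, where the *petals* $P_i$ are disjoint two-element sets. Any three members determine the *centre* $Z$. There are three types:

* **(a)** each petal adds two beads;
* **(b)** each petal removes two beads;
* **(c)** each petal moves a bead $b_i$ to $b_i+\delta$, for a fixed $\delta\ne0$.

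In types (a) and (b), the petals have a common sum and so are nested. Going up a chain, they move outwards in type (a) and inwards in type (b).

In type (c), let $\varepsilon_i$ be $-1$ raised to the number of beads of $Z$ strictly between $b_i$ and $b_i+\delta$. Checking the cases $|b_i-b_j|<|\delta|$ and $|b_i-b_j|>|\delta|$ shows that the coefficient joining two members is
$$\varepsilon_i\varepsilon_j\bigl(\nu(b_i-b_j)-\nu(\delta)\bigr).\tag{4}$$
Call a triple *negative* if the product of its three coefficients is negative. Among the three values $\nu(b_i-b_j)$, the two smallest are equal. Hence
$$\text{a triple of type (c) is negative}\iff\nu(b_i-b_j)<\nu(\delta)\text{ for all }i\ne j.\tag{5}$$

**Lemma 1.**

1. The maps $\sigma^{\pm1}$ preserve strings and plain strings.
2. A string with at least three elements is a sunflower.
3. In a string of type (c), $\ell\mid\delta$ and all $d_{i+2,i}=t_{i+2,i}=0$. If the string is plain, then either the $b_i$ lie on distinct runners, or they all lie on one runner and $\ell p\mid\delta$.

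*Proof.* (1) By (1), the matrix $J'_{\lambda\mu}=J_{\sigma\mu,\sigma\lambda}$ also satisfies (2). We must check its signs. Number consecutive elements of the string $0,1,2,3$.

First, $J'_{10}>0$. Since $d_{20}t_{20}=0$, we have $J'_{20}=-J'_{21}$ or $J'_{20}=-J'_{10}$. So $J'_{20}<0$, and likewise $J'_{31}<0$. Next,
$$(\mathsf J'\mathsf D)_{30}=J'_{30}+J'_{31}+J'_{32}d_{20},\qquad(\mathsf{TJ}')_{30}=J'_{30}+J'_{20}+t_{31}J'_{10}.$$
Thus $J'_{30}>0$ if $d_{20}=0$ or $t_{31}=0$.

Otherwise $d_{20}=1$ and $d_{31}=0$. Then $J'_{31}+J'_{32}=0$, so $J'_{30}=(\mathsf J'\mathsf D)_{30}$. The same identity for $\mathsf J$ shows that $d_{30}\ne0$, so again $J'_{30}>0$. The conditions on multiplicities follow from (1).

(2) Any two of four consecutive elements have symmetric difference of size four, and all their triples are negative. Each triple is a sunflower, centred at its majority set. It suffices to show that four consecutive elements form a sunflower.

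Fix one of them, $\lambda$. Let $Q_1,Q_2,Q_3$ be its symmetric differences with the others, $\mu_1,\mu_2,\mu_3$. Each $Q_i$ consists of two beads and two gaps of $\lambda$ with equal sums, and $|Q_i\cap Q_j|=2$. We need $|Q_1\cap Q_2\cap Q_3|=2$.

Suppose the triple intersection is empty. Count beads positively and gaps negatively. The signed size and signed sum vanish on each $Q_i$, hence on each $Q_i\cap Q_j$. A bead would then equal a gap, which is impossible.

Suppose the triple intersection is $\{g\}$, and write $Q_i\cap Q_j=\{g,g_{ij}\}$. At most one $g_{ij}$ is of the same kind, bead or gap, as $g$. So we may assume that $g_{13}$ and $g_{23}$ are of the other kind. Applying (5) to $\{\lambda,\mu_1,\mu_3\}$ gives $\nu(g-g_{23})<\nu(g-g_{13})$. Applying it to $\{\lambda,\mu_2,\mu_3\}$ gives the reverse inequality, a contradiction.

(3) By (5), $\ell\mid\delta$. By (4) and (5), the largest absolute value of a coefficient in a consecutive triple occurs at least twice. But $(d_{20},t_{20})=(1,0)$ would give $J_{21}>|J_{20}|=J_{10}$, and $(0,1)$ is excluded in the same way. In a plain string, (4) shows that all $\nu(b_i-b_j)$ are equal and less than $\nu(\delta)$. ∎

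**Lemma 2.** Consider a string with $N\ge3$ elements in a block of weight $w$.

1. If it has type (a) or (b) and $2N-2>w$, its petals lie on two runners. The weight on each of these takes $N$ distinct values.
2. Suppose it has type (a), $N\ge w\ge3$, and these runners $A,C$ carry all the weight. Then it is contained in $\{[i]_A[w-i]_C:0\le i\le w\}$ or, after possibly exchanging $A$ and $C$, it equals
$$\{[w]_C\}\cup\{[i-1,1]_A[w-i]_C:2\le i\le w\}.$$
In particular, it contains $[w]_A$ or $[w]_C$.
3. If it has type (c) with $\delta=\pm e\ell$, then $e\le w$. If $\delta<0$, then $(N-1)e\le w$.

*Proof.* (1) All petals have the same pair of residues. If they lay on one runner, the member with the outermost petal would have weight at least $2N-2$.

(2) The weight on $A$ omits at most one value in $\{0,\dots,w\}$. If both $0$ and $1$ occur, the moving bead is the last bead of $A$. If $0$ is omitted, the moving bead at weight $1$ is followed by two gaps, so it is again last. If $1$ is omitted, it is the last or second-last bead at weight $0$. Since $w\ge3$, the value $1$ cannot be omitted on both runners.

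(3) For $\delta>0$, the centre has weight $w-e$. For $\delta<0$, it has weight $w+e$, and all $N$ hooks can be removed simultaneously. ∎

**Lemma 3.** Let an ideal be a string of type (c) with $\delta=\ell$, centre $X$, and hooks on distinct runners. Then the beads of $X$ on each runner are consecutive.

*Proof.* Write the string as $X+\eta_i$, with $\eta_i$ at $b_i$. Suppose that $X$ has an addable hook at $x$ and a removable hook at $y>x$.

If these lie on different runners, choose $\eta_i$ on a third runner. Rule (E) gives an element below $X+\eta_i$ that still contains $b_i+\ell$. It is not in the string, a contradiction.

So $x,y$ lie on one runner $A$. Take $y$ maximal, let $b$ be the last bead of $A$, and choose $b_i$ off $A$. If $b<b_i$, adding the hook at $x$ or at $b$ gives two members of the ideal with hooks on $A$. Hence $b>b_i$.

By the first case, $y<b_i$, and the runner of $b_i$ is full between $x$ and $b_i$. Choose $0<k<\ell$ with $k\equiv y-b_i\pmod\ell$. Then $y-k$ and $b_i+k$ are beads. Replacing them by $y$ and $b_i$ in $X+\eta_i$ again gives a smaller element outside the string. ∎

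## 4. The top of a block

Let $B$ have weight $w\ge2$. Number its non-empty runners so that the last beads of the core satisfy $y_1>\dots>y_m$. Put
$$h=h(B)=\#\{i:y_i>y_1-\ell\},$$
and assume $h\ge2$. Define
$$F=\{[a]_1[w-a]_2:0\le a\le w\}=\{x_0>\dots>x_w\},$$
$$H=\{z_0>\dots>z_{h-1}\},\qquad z_i=[w]_{i+1}.$$
Then $x_0=z_0$, $x_1=z_1$ and $x_2=[w-1]_1[1]_2$. For $w\ge3$, $x_3=[1]_1[w-1]_2$.

**Lemma 4.**

1. $F$ and $H$ are filters. $F$ is a rank one string and $H$ is a plain string.
2. $B\setminus H=\{\lambda\le x_2\}$. In particular, $x_0$ is the greatest element.
3. If $h\ge3$, put $u=[w-1]_1[1]_3$. Then $B\setminus F=\{\lambda\le z_2\}$ and $B\setminus(F\cup H)=\{\lambda\le u\}$. Both $x_2$ and $z_2$ cover $u$.
4. If $h,w\ge3$, at most $2m$ elements are not below $x_3$. If also $h\ge4$, at most five are below neither $x_3$ nor $z_3$.

*Proof.* (1) The set $F$ consists of the partitions that differ from the core only in the first two rows. The set $H$ consists of those with a bead beyond $y_1+(w-1)\ell$. Both are filters, and $F$ is a rank one string.

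By (4), the coefficients on $H$ are alternately $\pm\nu(w\ell)$. It remains to prove $d_{\lambda\mu}\le1$ for $\lambda=[w]_i$, $\mu=[w]_{i+1}$ and $i<h$. By row removal assume $n=i+1$. Restriction to $GL_i\times GL_1$ and the branching rule give
$$d_{\lambda\mu}\le\sum_\tau[\Delta(\tau):L(\mu_1,\dots,\mu_i)].$$
Here the $\tau$ are distinct, and arise by decreasing the $i$ largest beads of $\lambda$ by a total of $y_i-y_{i+1}$. A contributing $\tau$ must have a bead on runner $i+1$. The only possibility is $\tau=(\mu_1,\dots,\mu_i)$.

(2), (3) Remove the last row of the quotient on runner $i$ and append it to the first row on runner $j\ne i$. By (E), this goes up if $j<i$. It also goes up if $j\le h$ and the row removed is not a first row.

Take $j=2$ for (2) and $j=3$ for (3). Let $\lambda$ have at least two rows in its quotient, with $\lambda\notin F$ if $j=3$. Move each non-first row to runner $j$, or to runner $1$ if it lies on runner $j$. At least two rows remain, one of them on a runner $\ge j$. Move the others to runner $1$, and then move that row to runner $j$. We reach $[a]_1[w-a]_j$ with $0<a<w$, which is at most $[w-1]_1[1]_j$.

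A single row $[w]_i$ with $i>h$ is below $[w-1]_1[1]_i$, so it is covered by the same argument. The assertions follow, since $u$ is below neither $x_3$ nor $z_3$ in dominance order.

(4) Suppose that $\lambda$ has at least two rows, and its first row on runner $1$ has length at most $w-2$. If that row is empty, first move a shortest row there; its length is at most $\lfloor w/2\rfloor\le w-2$. Move all other rows to the first row of runner $2$, passing through runner $3$ for non-first rows of runner $2$. This shows $\lambda\le x_3$.

There remain $m$ single rows and at most $m$ partitions with first row $w-1$ on runner $1$. If $h\ge4$, all of these except $z_0,z_1,z_2,x_2,u$ lie below $z_3$. ∎

In Sections 5, 6 and 8 we assume that $3\le n<r$ and that $\sigma$ exists. A prime denotes the image under $\sigma$.

## 5. Weight at least three

Suppose $w\ge3$, and that $\ell\ge3$ or $r$ is even. We derive a contradiction.

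Let $\kappa$ be the partition of $r_0$ whose $n$ parts, including zeros, differ by at most one. Let $B$ be its block of weight $w$. The beads of $\kappa$ are $n$ of $n+1$ consecutive integers. Hence $h=h(B)\ge\min(n,\ell-1)$, and $h=\min(n,\ell)$ if $r_0=0$. In particular $h\ge2$. The sets $F'$ and $H'$ are ideals and strings in $B'$.

We record one observation.

**(∗)** *$B'$ cannot have weight $w$ and at least $w$ beads on every runner.*

Otherwise $n\ge w\ell$, $\kappa=(1^{r_0})$, and $|B'|$ is the number of all $\ell$-multipartitions of $w$. But $B$ omits $(1^r)$, so $|B|<|B'|$.

### Step 1. No ideal of $B'$ is a string of type (a) or (b) with $w+1$ elements

By Lemma 2, such a string would force $B'$ to have weight $w$, all carried by two runners $A,C$. So the core would be small.

In type (a), the string is $\{[i]_A[w-i]_C\}$. For a small core and $w\ge3$, rule (E) gives
$$[w]_A>[w-1]_A[1]_R\quad\text{for every other non-empty runner }R.\tag{6}$$
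So there is no third non-empty runner. Since $n\ge3$, we may assume that $C$ has at least two beads. Then $[w]_A>[w-2]_A[1,1]_C$, and the string is not an ideal.

In type (b), the string is $\{[1^i]_A[1^{w-i}]_C\}$. Thus $A$ and $C$ have at least $w$ beads. The last core bead $y_A$ is at least $(w-1)\ell\ge2\ell$, so no runner is empty. The member with $i=1$ has a removable hook at $y_A$. By (E), every third runner has its last bead beyond $y_A$, and so has at least $w$ beads. This contradicts (∗).

### Step 2. The weight of $B'$

The string $F'$ therefore has type (c), say with $\delta=\pm e\ell$. By Lemma 1(3), $F$ is plain, so $p=0$ or $p>w\ge e$. Its hooks consequently lie on distinct runners. Thus
$$w+1\le\min(n,\ell),\qquad h\ge w,\qquad h=w\ \Longrightarrow\ \ell=w+1\text{ and }r_0\ne0.\tag{7}$$

We claim that $B'$ has weight $w$. Let $G_k$ be the series in (3) for $k$ evenly distributed beads. A block of smaller weight has at most $[x^{w-1}]G_n$ elements. If $n<\ell$, then $|B|=[x^w]G_n$ is larger.

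If $n\ge\ell$, the series for $B$ is $(1-x^j)G_{n+1}$ for some $j\ge1$. Hence
$$|B|\ge[x^w](1-x)G_{n+1}>[x^{w-1}]G_{n+1}\ge[x^{w-1}]G_n.$$
For the middle inequality, write $G_{n+1}=(1-x)^{-\ell}U$, where $U\ge1+x^2$ coefficientwise. Then use $\binom{\ell-2+i}{i}\ge\binom{\ell-2+i}{i-1}$ for $i\le w\le\ell-1$, which is strict at $i=w-2$. This proves the claim.

For a string of type (c) with $\delta>0$, we use the following notation. Its members are $X+\eta_i$, where $\eta_i$ starts at $b_i$ on runner $R_i$ and $b_0<b_1<\cdots$. Put $Y_j=X+\eta_0+\dots+\eta_{j-1}$. Comparing $\phi_{b_{j-1}+\delta}$ gives:

**(O)** No partition obtained from $Y_j$ by removing hooks lies above $X+\eta_j$.

### Step 3. We have $e=1$

Suppose $e\ge2$. Then $\delta>0$ by Lemma 2(3). By (O) and Lemma 4(2), for each $0\le j\le e$ the string $H'$ contains an element obtained from $Y_2$ by removing $j$ hooks on $R_0$ and $e-j$ hooks on $R_1$.

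This excludes type (c) for $H'$, because runner weights would then change by multiples of $e$. It excludes type (a), because every member after the first two would have larger $\phi_{b_1+\delta}$ than $Y_2$.

So $H'$ has type (b), with petals $\{b_0+j\ell,\ b_1+(e-j)\ell\}$. Its first two members have $j=0$ and $j=e$. The remaining petals lie inside the second, so their values of $j$ are positive and all lie on the same side of $e$. As $j=1$ occurs, $h=e+1$.

Step 1 excludes $h=w+1$. By (7), we now have $w=h=e+1$ and $\ell=e+2$. Thus $X$ has weight one.

If $e\ge3$, distribute the weight $e+1$ over $R_0,R_1,R_2$, with at most $e$ on each. By (O), this gives $\binom{e+3}{2}-3>2\ell$ elements not above $x_3'$. This contradicts Lemma 4(4).

If $e=2$, write $X=[1]_A$. All four runners occur in $F'$, so $F'$ contains $[3]_A$ or $[1,1,1]_A$. The first is excluded by (6). Hence $A$ has at least three beads. Given another runner $C$, apply (E) to a member of $F'$ whose hook lies on neither $A$ nor $C$. It shows that $y_C>y_A$. So every runner has at least three beads, contrary to (∗).

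### Step 4. The shapes of both strings

We show that $F'$ and $H'$ are, in some order,
$$\mathcal P=\{\alpha_i=X+\eta_i\},\qquad\mathcal Q=\{\beta_i=Y_2-\eta_{1-i}\}.$$
Here $|\mathcal P|\ge4$, all hooks have length $\ell$, and their positions satisfy $\dots<b_{-1}<b_0<b_1<\cdots$. Within each string the hooks lie on distinct runners, by Lemma 1(3).

Suppose first that $F'$ has $\delta=-\ell$. Write it as $\mathcal Q$ with centre $Y_2$, and put $X=Y_2-\eta_0-\eta_1$. Comparing $\psi_{b_0}$ shows that no $X+\eta$ is above $\beta_2$. So all $X+\eta$ lie in $H'$. At least four runners are non-empty, so $H'$ has the required form.

Suppose next that $F'=\mathcal P$, and put $\mathcal Q=H'$. By Lemma 3, each $b_i$ is the last bead of its runner. We rule out the other shapes for $\mathcal Q$.

* Type (b) would require a bead of $X$ beyond $b_0$ on $R_0$.
* Type (c) with $\delta=\ell$ would put $\alpha_2$ in $\mathcal Q$, because the elements $X+\eta$ form a chain.
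* In type (a), $X$ has no removable hook $\eta$ off $R_0\cup R_1$, because $Y_2-\eta\in\mathcal Q$ by (O). By Lemma 2(2) and $h\ge w$, $\mathcal Q$ then contains a single row. This contradicts (6).

This proves the assertion. In both cases $X$ has weight $w-1\ge2$, and its beads on each runner are consecutive. By Lemma 4, $\mathcal Q$ is exactly the set of elements not above $\alpha_2$.

Each of $R_0,R_1$ has just one bead. Otherwise, advance the last two beads of that runner in $X-\eta_{-1}$. The result is not above $\alpha_2$, by $\phi_{b_1+\ell}$, and it is not in $\mathcal Q$.

### Step 5. Removing $\eta_{-1}$ does not move the bead $b_2$

Suppose that it does. Then $R_2$ also has one bead, and $b_2-\ell<b_0<b_1<b_2$. Record the displacements of these three beads from $X$ in multiples of $\ell$. Thus $\alpha_2=(0,0,1)$ and $\beta_2=(1,1,-1)$.

By Lemma 4(3), the least element $u'$ of $B'\setminus(\mathcal P\cup\mathcal Q)$ covers both. A cover changes at most two runners. So $u'$ agrees with $X$ on all other runners, and is one of
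$$(1,-1,1),\quad(-1,1,1),\quad(2,0,-1),\quad(0,2,-1).$$
The element $(2,0,-1)$ lies outside $\mathcal P\cup\mathcal Q$, so it is at least $u'$. Comparing $\psi_{b_2-\ell}$ excludes the first two candidates.

Now $X$ has a removable hook $\eta$ off $R_2$. Indeed, if $R_2$ has weight at least two, then $b_0>\ell$, so $R_0$ has positive weight. Choose $i\in\{0,1\}$ with $\eta$ off $R_i$. Then $X-\eta+\eta_i+\eta_2$ also lies outside $\mathcal P\cup\mathcal Q$. Comparing $\phi_{b_2+\ell}$ excludes the last two candidates.

### Step 6. The contradiction

By Step 5, the following six elements exist:
$$\alpha_0,\ \alpha_1,\ \alpha_2,\ \beta_2,\quad X-\eta_{-1}+\eta_0+\eta_2,\quad X-\eta_{-1}+\eta_1+\eta_2.$$
None is above $\alpha_3$, by (O). If $|\mathcal Q|\ge4$, none is above $\beta_3$, by $\psi_{b_{-1}}$. This contradicts Lemma 4(4).

So $h=3$ and $\mathcal P=F'$. By (7), $w=3$, $\ell=4$ and $r_0\ne0$. All four runners are non-empty, so $n\ge5$. Also $X$ has weight two and largest bead $b_3$. Let $A\in\{R_2,R_3\}$ be the runner of $\eta_{-1}$.

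Suppose $A$ has more than one bead. Then it has exactly two, $X=[1,1]_A$, and $b_3\ge8$. We count partitions with all beads less than $b_3+4$; these are not above $\alpha_3$.

* Rows on $R_0,R_1$ and a column on $A$, each of size at most two, give seven.
* If $A=R_3$, placing one node on $R_2$ gives six more.
* If $A=R_2$, using $[2]_A$ or $[2,1]_A$ gives three more.

This exceeds the bound of eight in Lemma 4(4).

So $A$ has one bead, and $A=R_3$ by Step 5. Then $b_3-4<b_0$, so $b_0,\dots,b_3$ are consecutive integers. The runner $R_2$ has several beads, and hence has weight zero. Total weight two now forces $X=\{1,3,4,5,6\}$ and $\alpha_0=\{1,4,5,6,7\}$. But $\{2,3,4,5,9\}$ belongs to $B'$ and is not above $\alpha_0$, by $\psi_2$. This contradicts the fact that $\alpha_0$ is the least element. ∎

## 6. The case $\ell=2$ with $r$ odd

Let $r=2w+1\ge7$, and let $B$ be the block with core $(1)$. It has the largest weight and the most even bead distribution among the blocks of $\Lambda$. By (3) it is strictly the largest block, so $B'=B$.

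Here $y_1=y_2+3$. Put
$$U=\{(r-2j,2j):0\le j\le w/2\},\qquad V=\{v_j=(r-1-j,j,1):1\le j\le w\}.$$
In terms of quotients, $U=\{[w-j,j]_1\}$ and $V=\{[a]_1[w-a]_2:a<w\}$. In particular $v_1=[w-1]_1[1]_2$ and $v_2=[w]_2$.

The set $V$ is a rank one string. Rule (E) and dominance give
$$\{\lambda\ge v_1\}=\{v_1,(r),(r-2,2)\},\qquad\{\lambda\ge v_w\}=U\cup V.$$
The element $v_w=(w,w,1)$ is not minimal: it is above $(w,w-1,2)$ or $(w-1,w-1,3)$, according to parity. Thus $(r)\notin V'$.

We also have $\{\lambda\le v_1\}=B\setminus U$. To see this, move third and later rows from runner $1$ to runner $2$. Once runner $2$ carries weight, the second row of runner $1$ can be moved there too. Then move the non-first rows of runner $2$ to runner $1$. Each move goes up, and we finish in $V$.

Apply Lemma 2(2). Its exceptional families omit $v_1$ but contain elements above and below it, so they are not convex. Hence $V$ is the only string of type (a) with $w$ elements that avoids $(r)$. This statement also holds for $n=r$.

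**Type (b).** If $V'$ has type (b), its conjugate is such a string, so $v_1^t\in V'$. Only two elements of $B$ are $\le v_1^t$, since $(1^r)\notin B$. But every element of $V'$ is $\ge$ at least three elements.

**Type (c).** If $V'$ has type (c), it is plain, and its hooks lie on one runner. Lemmas 1 and 2 give $w\le p\le e\le w$ and $\delta>0$. So $V'$ consists of all hook-shaped quotients on that runner. It avoids $(r)$, so the runner is $2$. But
$$[w-1,1]_2<[1]_1[w-1]_2<[w]_2,$$
which contradicts convexity.

**Type (a).** Therefore $V'=V$ and $v_w'=v_1$. Counting the elements above $v_w$ and below $v_1$ gives
$$|B|=w+2(\lfloor w/2\rfloor+1).$$
For $n=3$, formula (3) gives $|B|=\lfloor(w+2)^2/4\rfloor$. This is too small for $w=3,4$ and too large for $w\ge5$. Now $|B|$ increases with $n$. For $w=4$ and $n\ge4$ it is at least $11$, and for $w=3$ and $n\ge5$ it is at least $9$. Only $(n,r)=(4,7)$ remains.

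For $(n,r)=(4,7)$ there are two blocks, of sizes seven and four, and each has a least element. So each must have a greatest element. The first does only if $(7)>(5,2)$, which requires $p=3$. The second does only if $(6,1)>(4,3)$, which requires $p=2$. This is a contradiction.

Finally let $r=5$ and $n\in\{3,4\}$. The unique block of size four is
$$(5),(3,2)>(3,1,1)>(2,2,1).$$
It must be a chain, so $p=2$. Then (1) gives $d_{(5),(2,2,1)}=t_{(5),(2,2,1)}$. The left side is zero: for $n=3$, $\Delta(5)$ has factors $L(5),L(3,2),L(3,1,1)$, of dimensions $9,9,3$. The right side is $d_{(3,2),(1^5)}=1$. So no self-duality exists for $\ell=2$ and odd $r\ge5$. ∎

## 7. Endomorphism rings in weight two

Let $p\ne2$, and let $\mu$ be an $\ell$-restricted partition of weight two. We use these standard facts ([D, Chapter 4], [M]).

* The module $P(\mu)$ is injective and tilting.
* Its lift $\hat P(\mu)$ has the endomorphism ring of a projective module for the Hecke algebra over $\mathcal O$.
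* That Hecke algebra has the symmetrising form $\sum\chi_\lambda/s_\lambda$. Up to a unit independent of $\lambda$,
$$s_\lambda^{-1}=\prod_{a>b}\bigl((a)_{\hat q}-(b)_{\hat q}\bigr)\Big/\prod_a(a)_{\hat q}!,$$
where $a,b$ run over the beads of $\lambda$.

By Richards [R] (see also [ST]), all $d_{\lambda\mu}\le1$. So (2) determines $\Gamma_\mu=\{\lambda:d_{\lambda\mu}=1\}$.

Put $\omega_\lambda=\pi^2/s_\lambda$. Let $\epsilon(\lambda)$ be $-1$ raised to the total leg length of the hooks removed to reach the core. Up to a unit constant on the block,
$$\omega_\lambda\equiv\begin{cases}2\epsilon(\lambda)&\text{if two runners carry weight},\\ \epsilon(\lambda)&\text{otherwise}\end{cases}\pmod\pi.\tag{8}$$
Indeed, pairs of beads on different runners contribute a constant times $\epsilon(\lambda)$. The factors $(k)_{\hat q}$ of the denominator with $\ell\nmid k$ contribute a constant. The remaining factors give the inverse product of the hook lengths of the quotient.

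The ring $E=\operatorname{End}(\hat P(\mu))\subseteq\mathcal O^{\Gamma_\mu}$ is local, so it lies in $\mathcal O1+\pi\mathcal O^{\Gamma_\mu}$. It is self-dual for $\tau(x)=\pi^{-2}\sum\omega_\lambda x_\lambda$. Dualising the inclusion, and using $\tau(E)\subseteq\mathcal O$, gives
$$E=\mathcal O1+\{x\in\pi\mathcal O^{\Gamma_\mu}:\tau(x)\in\mathcal O\}.\tag{9}$$

Suppose $|\Gamma_\mu|\ge3$. The elements supported on $\{\alpha,\beta\}$ form a pure ideal of rank two, generated by
$$\xi_{\alpha\beta}=\pi(1_\alpha/\omega_\alpha-1_\beta/\omega_\beta).$$
Let $I_{\alpha\beta}$ be its image in $E/\pi E=\operatorname{End}(P(\mu))$. The image of $\pi^2\mathcal O^{\Gamma_\mu}$ is the one-dimensional socle, which $\tau$ identifies with $K$. Under this identification, for distinct $\alpha,\beta,\gamma$,
$$\xi_{\alpha\beta}^2=\omega_\alpha^{-1}+\omega_\beta^{-1},\qquad\xi_{\alpha\beta}\xi_{\alpha\gamma}=\omega_\alpha^{-1}.\tag{10}$$
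In particular, $I_{\alpha\beta}^2=0$ exactly when $\omega_\alpha+\omega_\beta\equiv0$.

**Lemma 5.** Suppose that $\Phi P(\mu)$ is again a projective of this kind, and that $\{\alpha,\beta\}$ is a filter of $\Gamma_\mu$. Then $\Phi$ sends $I_{\alpha\beta}$ to $I_{\sigma\alpha,\sigma\beta}$.

*Proof.* Let $N\subset P(\mu)$ be the $\nabla$-filtered submodule with factors indexed by $\Gamma_\mu\setminus\{\alpha,\beta\}$. It lifts to a pure sublattice, so $I_{\alpha\beta}$ annihilates it. By injectivity, its annihilator has dimension $[P(\mu)/N:L(\mu)]=2$. Hence the annihilator is $I_{\alpha\beta}$. The same argument applies to the $\Delta$-filtered submodule $\Phi N$. ∎

## 8. Necessity in weight two

Assume $2\ell\le r<3\ell$ and $(\ell,r)\ne(2,5)$. Call a runner *short* if it has exactly one bead.

A weight two block with $m\ge2$ non-empty runners, $s$ of them short, has $\binom{m+1}2+m-s$ elements. This number determines $(m,s)$. In this section we name runners by their last core beads $c_1<\dots<c_m$, so the short runners come first.

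**Lemma 6.** If $B$ has weight two, $h\ge2$ and $s\ge1$, then all non-empty runners of both $B$ and $B'$ are short.

*Proof.* We have $|B|\ge4$, and a string containing $F$ equals $F$ by Lemma 2(1). So $B$ is not a string. Blocks of weight at most one are plain strings, by (4). Weight two blocks on a single runner have at most two elements. Hence $B'$ has weight two and the same $(m,s)$.

*The case $s=1$.* By Lemma 4, $B'$ has a least element with a unique cover, and each three-element ideal that is a chain is a string. In $B'$, the triple
$$[2]_{c_1},\qquad[1]_{c_1}[1]_{c_2},\qquad[1,1]_{c_2}$$
is a chain of type (c) with $\ell\nmid\delta$. So it is not a string. By (E), it is an ideal unless $m\ge3$ and $c_3<c_1+\ell$. In that case both $[1]_{c_1}[1]_{c_2}$ and $[1,1]_{c_3}$ cover the minimal element $[1,1]_{c_2}$. Either way we have a contradiction.

*The case $s\ge2$.* Here $m\ge3$. In either block, $\mu=[1]_{c_1}[1]_{c_2}$ is minimal. If it is the least element, then
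$$\text{no runner satisfies }\ell\le c_j<c_1+\ell.\tag{11}$$
Otherwise $[1,1]_{c_j}$ would have smaller $\psi_{c_1}$ than $\mu$.

So (11) holds for $B'$. By (E) and (4), the $m$ elements $[1]_{c_1}+\eta$ then form an ideal that is a plain string. Its preimage lies in $H$ or equals $F$. Thus either $h=m$, or $m=3$ and $p\ne2$.

Suppose $s<m$ and $h=m$. Then $B$ violates (11), so $B'$ has no greatest element. Hence $h(B')=1$, and its small core is $(\ell-1)$. This core has beads $0,\dots,n-2,n-2+\ell$. Condition (11) gives $n-2\le\ell$, so exactly one non-empty runner $A$ is not short.

The maximal elements of $B'$ are $[2]_A$ and $[1,1]_A$. They are incomparable, so $p\ne2$. Both lie above $[1]_A[1]_{c_{m-1}}$, which generates a filter of size three.

In $B$, the element $[1,1]_{c_m}$ is minimal. Everything strictly above it is at least $[1]_{c_1}[1]_{c_m}$. The ideal generated by this last element contains $[1,1]_{c_m}$ and all $[1]_{c_1}[1]_{c_j}$, so it has at least $m$ elements. Thus $m=3$.

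Therefore $s<m$ always implies $(m,s)=(3,2)$ and $p\ne2$. In order of residue, the non-zero bead numbers are $(2,1,1)$ or $(1,2,1)$ for $B$. By (11), they are $(1,2,1)$ or $(1,1,2)$ for $B'$. In each case $\mu$ is restricted.

Empty runners do not affect $\mathsf J$, so we may compute $\Gamma_\mu$ in $B$ with $\ell=3$. Formula (2) gives, respectively,
$$\{222,321,51,6\},\qquad\{2221,3211,421,52,7\}.$$
So $P(\mu)=T(x_0)$ and $x_0,x_1\in\Gamma_\mu$. By (8), $I_{x_0x_1}^2=0$.

On the other hand, $x_0'=[1]_{c_1}[1]_{c_2}$ and $x_1'=[2]_{c_1}$. Their signs are opposite by (4), so their values of $\omega$ are in the ratio $2:-1$. Thus $I_{x_0'x_1'}^2\ne0$ in $\operatorname{End}(P(x_0'))$, contradicting Lemma 5. ∎

### We have $n+r\le3\ell$

Suppose instead that $n+r_0>\ell$.

If $n\le\ell$, the core with beads $\{0,\dots,n-1,\ell\}\setminus\{\ell-r_0\}$ contradicts Lemma 6.

If $n>\ell$, use the core $(1^{r_0})$, with beads $\{0,\dots,n\}\setminus\{n-r_0\}$. It has $h\ge2$ and $s<m$. Since $n-r_0<2\ell$, it has a short runner unless $n=2\ell-2$ and $r_0=\ell-1$.

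In that exceptional case, for $\ell\ge4$, the core $(2,1^{\ell-3})$ has $h\ge2$ and $s=2<m$. For $\ell=3$ we have $(n,r)=(4,8)$. Its unique block of size seven has just one filter of size three, namely $\{8,53,521\}$. It has two ideals of size three, namely $\{2222,3311,431\}$ and $\{2222,3311,5111\}$. So every case is contradictory.

### We have $n=p=3$

Now every weight two core has all its beads below $\ell$. Number them $0,\dots,n-1$ in increasing order.

If $p=2$, then $F$ is not plain, so $F'$ has type (a) or (b). Type (b) needs a runner with two beads. Type (a) contains some $[2]_A$, which lies above $[1]_A[1]_C$ for every other non-empty runner $C$. So it cannot be an ideal. Hence $p\ne2$.

Label the partitions by pairs $ij$ with $0\le i<j\le n$. For $j<n$, advance beads $i$ and $j$ by $\ell$. For $j=n$, advance bead $i$ by $2\ell$.

Two labels are joined by a non-zero coefficient exactly when they share an index. That coefficient is $(-1)^{k-1}$, where $k$ is the difference of the other two indices. So the order is componentwise. By (8), we may normalise
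$$\omega_{ij}\equiv2(-1)^{i+j}\quad(j<n),\qquad\omega_{in}\equiv(-1)^{i+n}.\tag{12}$$
The partition $\mu=(0,n-1)$ is restricted, and (2) gives
$$\Gamma_\mu=\{(0,n-1),(1,n-1),(0,n),(1,n)\}.$$

**Suppose $n\ge4$.** The only order-reversing bijection between two such blocks is $(i,j)\mapsto(n-j,n-i)$. By Lemma 5, $\Phi$ sends $I_{(1,n),(0,n)}$ to $I_{(0,n-1),(0,n)}$. By (12), the first has square zero and the second does not. This is a contradiction.

**Suppose $n=3$.** The order is $01<02<\{12,03\}<13<23$. Both $01$ and $02$ are restricted, and
$$\Gamma_{01}=\{01,02,13,23\},\qquad\Gamma_{02}=\{02,12,03,13\}.$$
Thus $P(01)=T(23)$ and $P(02)=T(13)$. So $\Phi$ sends these two modules to the projectives with the same labels in $B'$.

Put $M=\operatorname{Hom}(\hat P(01),\hat P(02))$, and let $M^*$ be the Hom lattice in the opposite direction. These have coordinates $02,13$ and are dual under $\tau$. By (9), $M$ is a module over $R=\{(a,b)\in\mathcal O^2:a\equiv b\}$. After rescaling coordinates, it is $R$ or $\mathcal O^2$.

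If $M=\mathcal O^2$, then $MM^*=\pi^2\mathcal O^2$. This would make $L(01)$ occur twice in $\nabla_{\mathcal O}(02)/\Delta_{\mathcal O}(02)$. The sum formula says that it occurs once. Therefore
$$M=R,\qquad M^*=\{x\in\pi\mathcal O^2:\tau(x)\in\mathcal O\}.\tag{13}$$
So $I_{02,13}\subset\operatorname{End}(P(02))$ consists of the maps factoring through sums of copies of $P(01)$. Hence $\Phi$ preserves it.

Lemma 5 applies to $I_{13,12}$ and $I_{13,03}$. Now (10) gives
$$\frac{(\xi_{13,02}^2)\,(\xi_{13,12}\xi_{13,03})}{(\xi_{13,02}\xi_{13,12})\,(\xi_{13,02}\xi_{13,03})}=1+\frac{\omega_{13}}{\omega_{02}}.$$
The left side is independent of the generators of the three ideals and of the identification of the socle with $K$. It is therefore preserved by $\Phi$, which exchanges $02$ and $13$. By (12), $1/2=2$ in $K$. Thus $p=3$.

Together with Sections 5 and 6, this proves the necessity in Theorem A.

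## 9. Sufficiency in Theorem A

Cases (1) and (2) are known. Let $n=p=3$ and $2\ell\le r\le3\ell-3$. We show that each weight two block is Ringel self-dual. The descriptions of its order and lattices in Section 8 do not depend on the existence of $\sigma$.

Let $\theta$ send each label to its complement in $\{0,1,2,3\}$. Since $2=-1$ in $K$, (12) gives $\omega_{\theta\lambda}\equiv-\omega_\lambda$.

Put $Q=\hat P(01)\oplus\hat P(02)$ and $C=\operatorname{End}(Q)$. The order $C$ is completely described by (9) and (13). These descriptions depend only on $\omega$ modulo $\pi$, up to a scalar. Permuting coordinates by $\theta$ is therefore an automorphism of $C$ that fixes its two distinguished idempotents.

Formula (2) gives the standard factors of the remaining projective and tilting modules:

| $\lambda$ | $P(\lambda)$ | $T(\theta\lambda)$ | ambient module |
|---|---|---|---|
| $12$ | $12,13$ | $03,02$ | $P(02)$ |
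| $03$ | $03,13$ | $12,02$ | $P(02)$ |
| $13$ | $13,23$ | $02,01$ | $P(01)$ |
| $23$ | $23$ | $01$ | $P(01)$ |

The lift of each listed module is the pure sublattice, with the listed constituents, of the lifted ambient module. Indeed, that sublattice is a term of a standard or costandard filtration. Its reduction has simple socle. When it has two factors, it is thus the unique non-split extension, which is the listed module.

The functor $\operatorname{Hom}(Q,-)$ is fully faithful on these sublattices and on the summands of $Q$. To see this, note that it is an equivalence over the fraction field $\mathbb K$, since all six characters occur in $Q$. So a $C$-map between the images of $N_1$ and $N_2$ comes from a map $f:\mathbb KN_1\to\mathbb KN_2$. The functor kills $(fN_1+N_2)/N_2$. But the socle of $\mathbb KN_2/N_2$ is that of $N_2/\pi N_2$, and involves only $L(01)$ and $L(02)$. Hence $fN_1\subseteq N_2$.

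By the table, twisting by $\theta$ takes $\operatorname{Hom}(Q,\hat P(\lambda))$ to $\operatorname{Hom}(Q,\hat T(\theta\lambda))$ for all six labels. Consequently
$$\operatorname{End}\Bigl(\bigoplus_\lambda\hat P(\lambda)\Bigr)\cong\operatorname{End}\Bigl(\bigoplus_\lambda\hat T(\lambda)\Bigr).$$
Both rings commute with reduction modulo $\pi$. So the block is Ringel self-dual, and Theorem A is proved. ∎

## 10. Proof of Theorem B

If $p=0$, every block is a plain string. Then $P(\lambda_i)=T(\lambda_{i+1})$ is self-dual for every non-maximal $\lambda_i$, with Loewy layers $L_i$; $L_{i-1}\oplus L_{i+1}$; $L_i$. A non-simple block is thus Morita equivalent to an extended zigzag algebra, and is Ringel self-dual.

Let $p>0$. We first show that **the Morita class of a block depends only on $K$ and its number of simple modules**. This extends [EH, Theorem 13] by removing the dependence on $q$.

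Call a block *primitive* if its two beads lie on different runners. Steinberg's equivalence reduces all other blocks to primitive classical blocks (see [EL, §3.3]).

A primitive block has lowest weight $\lambda_0=(a,b)$ with $a-b\le\ell-2$. Its next weights are $\lambda_1=(b+\ell-1,a-\ell+1)$ and $\lambda_{j+2}=\lambda_j+(\ell,-\ell)$.

Let $G$ be quantum $GL_2$, or classical $GL_2$ if $q=1$. Let $G_1$ be the kernel of its Frobenius map to $\bar G=GL_2(K)$, and let $V$ be the natural $\bar G$-module. Put
$$L=L(a,b),\quad L'=L(b+\ell-1,a+1),\quad Q_0=T(a+\ell,b),\quad Q_1=T(\lambda_1).$$

We use the following facts from [D, Chapter 3]. The module $Q_0$ is uniserial with factors $L',L\otimes V^F,L'$. The module $Q_1$ is uniserial with factors $L,L'\otimes V^{*F},L$. Over $G_1$, they are the projective covers and injective hulls of the non-isomorphic simple modules $L'$ and $L$. Finally,
$$T(\lambda_{2j})=Q_0\otimes\bar T(j-1,-j)^F\ \ (j\ge1),\qquad T(\lambda_{2j+1})=Q_1\otimes\bar T(j,-j)^F.$$

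Consider the algebra $\operatorname{End}_{G_1}(L\oplus Q_0\oplus Q_1)$ with its $\bar G$-action.

* We have $\operatorname{End}_{G_1}(Q_i)=K[\zeta_i]/(\zeta_i^2)$, with trivial action. Each $\zeta_i$ annihilates the radical.
* The two Hom spaces between $Q_0$ and $Q_1$ are $V$ and $V^*$. Their composition pairings into $K\zeta_i$ are invariant, and are non-zero because the $Q_i$ are projective with simple socle. After rescaling the $\zeta_i$, both are evaluation.
* The two Hom spaces between $L$ and $Q_1$ are trivial of dimension one. The composite through $L$ can be normalised to $\zeta_1$.

All other products of radical maps vanish. So this $\bar G$-algebra is independent of $q,a,b$. The isomorphisms
$$\operatorname{Hom}_G(A\otimes U^F,A'\otimes W^F)\cong\operatorname{Hom}_{\bar G}\bigl(U,\operatorname{Hom}_{G_1}(A,A')\otimes W\bigr)$$
respect composition. Hence $\operatorname{End}(\bigoplus_{j<N}T(\lambda_j))$, with its ordered idempotents, depends only on $K$ and $N$. Taking Ringel duals proves the assertion.

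**Blocks.** Let $N$ be admissible. The algebra $S(2,pN-2)$ is Ringel self-dual by [EH], and it has a block with $N$ simple modules. By the assertion, every block of that size is Ringel self-dual.

The converse is the argument of [EL, Lemma 4.6]. Every indecomposable tilting module has a power of two standard factors. If $T(\lambda_N)$ has $2^j$, then [EL, Proposition 4.1] gives an indecomposable projective with $2^j-1$ factors in the block of size $N$. Self-duality forces $j=1$. Then the classical $SL_2$ tilting module of highest weight $N-1$ is simple, so $N$ is admissible.

**The whole algebra.** By the assertion, $S_q(2,r)$ is Ringel self-dual exactly when all its blocks are. Write $r+1=N\ell+t$ with $0\le t<\ell$.

Primitive blocks correspond to integers $0<i<\ell$ with $i\equiv t\pmod2$. Such a block has $N+1$ simple modules if $i\le t$, and $N$ otherwise. The other blocks are equivalent to those of $S(2,r')$, for the $r'\in\{N-1,N-2\}$ with $r'\ge0$ and $\ell(r'+1)\equiv r+1\pmod2$.

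If $r<\ell p$, every block has at most $p$ simple modules, so the algebra is self-dual. Suppose $r\ge\ell p$. Then $N$ and $N+1$ are not both admissible.

Unless $(\ell,t)=(2,0)$, the primitive blocks are therefore all self-dual in exactly two cases:

* $t=0$ and $N$ is admissible;
* $t\ge\max(1,\ell-2)$ and $N+1$ is admissible.

These are the values in B(2). For them, the other blocks are self-dual by [EH].

If $(\ell,t)=(2,0)$, the algebra is Morita equivalent to $S(2,N-1)\times S(2,N-2)$. By [EH], both factors are self-dual exactly when $N\le p^2$ or one of $N,N+1$ is admissible. This gives B(3) and the remaining values in B(2). ∎
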